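\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A variational proof of the modified log-Sobolev inequality]{A variational proof of the modified logarithmic Sobolev inequality for Markov chains under the condition $CD_\Upsilon(\kappa,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weber and Zacher proved that their curvature-dimension condition $CD_\Upsilon(\kappa,\infty)$ with $\kappa>0$ implies the modified logarithmic Sobolev inequality with constant $\kappa$ for reversible Markov chains on countable spaces with square integrable jump rates. We give a short proof of this theorem, in the same generality and with the same constant, which uses neither the heat semigroup nor convergence to equilibrium. We minimize the deficit in the inequality over a compact cube of functions and move mass between two points. A single summation by parts then shows that the minimizer is constant. The entropy decay estimate and the formula for the second time derivative of the entropy follow in a few lines, and the same argument yields the Beckner inequalities of Weber and Zacher.
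\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The theorem of Weber and Zacher}
For a diffusion operator, the condition $\Gamma_2\ge\kappa\Gamma$ of Bakry and \'Emery with $\kappa>0$ implies a logarithmic Sobolev inequality (\cite{BaEm}, see also \cite[Chapter 5]{BGL}). The proof depends on the chain rule, which is not available for Markov chains. In \cite{WZ}, Weber and Zacher replace $\Gamma$ and $\Gamma_2$ by operators $\Psi_\Upsilon$ and $\Psi_{2,\Upsilon}$ built from the function $\Upsilon(r)=e^r-1-r$, and call the inequality $\Psi_{2,\Upsilon}\ge\kappa\Psi_\Upsilon$ the condition $CD_\Upsilon(\kappa,\infty)$. Their central result, \cite[Corollary 3.5]{WZ}, states that for $\kappa>0$, under an integrability assumption on the jump rates, this condition implies the {\em modified logarithmic Sobolev inequality}
\begin{equation}\label{MLSI}
\cH(f)\le\frac{1}{2\kappa}\,\cI(f)
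\end{equation}
between the entropy $\cH$ and the Fisher information $\cI$, and hence exponential decay of the entropy.

Their proof runs along the heat flow $(P_tf)_{t\ge0}$. The entropy is differentiated twice, and the result is rearranged into an integral of $\Psi_{2,\Upsilon}$ (\cite[Theorem 3.4]{WZ}). Gronwall's lemma gives decay of the Fisher information, and this estimate is integrated over $(0,\infty)$. The boundary term at infinity is removed by the convergence theorem for positive recurrent chains. A truncation completes the argument.

\subsection{A proof without the heat flow}
The purpose of this note is to show that \eqref{MLSI} can be proved directly from the transition rates. Let $\cE$ be the Dirichlet form, and let $W(f)$ be the gradient of $\cI$ at $f$. One summation by parts turns $CD_\Upsilon(\kappa,\infty)$ into
\[
\cE\big(f,W(f)\big)\ge 2\kappa\,\cI(f).
\]
Now let $\alpha<\kappa$, and let $f$ minimize $\cI-2\alpha\cH$ among all functions with values in $[\frac1n,n]$. Moving a little mass from a larger value of $f$ to a smaller one never violates this constraint. The gradient $W(f)-2\alpha\log f$ is therefore ordered oppositely to $f$, which gives
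\[
\cE\big(f,W(f)\big)\le 2\alpha\,\cI(f).
\]
Thus $f$ is constant and the minimum is zero. Apart from limit theorems for series, the only tool is that a continuous function on a compact set has a minimum. Finite and infinite state spaces are treated at once.

We prove the following.
\begin{itemize}
\item $CD_\Upsilon(\kappa,\infty)$ with $\kappa>0$ implies \eqref{MLSI} under the assumptions of \cite[Corollary 3.5]{WZ}, see Theorem \ref{main}. The rates may be unbounded, and the underlying graph need not be locally finite.
\item The {\em entropy decay} estimate and the formula of \cite[Theorem 3.4]{WZ} for the {\em second time derivative} are recovered in Corollary \ref{flow}. The semigroup enters only there, since these are statements about it.
\item The same proof gives the {\em Beckner inequalities} of \cite[Corollary 6.9]{WZ}, see Theorem \ref{beckner}. The separate, longer computation for power type entropies in \cite[Theorem 6.8]{WZ} is not needed.
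\end{itemize}
The other topics of \cite{WZ}, such as tensorization and the examples, are not considered here.

\subsection{Links to earlier work}
On finite unweighted graphs, $CD_\Upsilon(\kappa,\infty)$ is equivalent to a condition defined by M\"unch \cite[Remark 3.12]{Mn1}, who also proved a pointwise identity along the heat flow whose integral is the second derivative formula. Caputo, Dai Pra and Posta \cite[Lemma 2.1]{CDP} give the standard passage from a lower bound on the second derivative to \eqref{MLSI}. Combining the two is the shortest earlier route we know of. Like the proof in \cite{WZ}, it relies on the semigroup, on two differentiations in time and on convergence to equilibrium. The recent survey \cite{Za} also presents the theorem through the heat flow.

The idea of applying curvature bounds to extremal functions goes back to Rothaus \cite{Ro1,Ro2} in the setting of compact manifolds. For finite chains, Bobkov and Tetali \cite[Theorem 6.5]{BoTe} showed that either the best constant in \eqref{MLSI} is determined by the spectral gap, or it is attained by a solution of an Euler--Lagrange equation. Extremal functions on finite spaces are also used by M\"unch \cite{Mn2} in connection with Ollivier curvature, and by Salez and Youssef \cite{SaYo} for the logarithmic Sobolev inequality. Testing a minimizer in the direction of an auxiliary flow is the principle behind the flow interchange technique of \cite{MMS}.

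Our argument belongs to this circle of ideas. What we add is the restriction to a cube, together with the observation that a two-point monotonicity property can then replace the Euler--Lagrange equation. This provides a minimizer on infinite spaces and leaves no spectral gap case to be treated separately.

\medskip
Section \ref{sec:setting} fixes the notation and contains two short lemmas. The main theorem is proved in Section \ref{sec:mlsi}, and Section \ref{sec:beckner} deals with power type entropies.

\section{Setting and basic identities}\label{sec:setting}

Let $X$ be finite or countable, and let $k(x,y)\ge0$, $x\ne y$, be the transition rates of an irreducible Markov chain on $X$. We write
\[
\nabla g(x,y)=g(y)-g(x),\qquad Lg(x)=\sum_{y\ne x}k(x,y)\nabla g(x,y),\qquad M_1(x)=\sum_{y\ne x}k(x,y).
\]
Let $\mu$ be a reversible probability measure with weights $\pi(x)>0$, so that $c(x,y):=\pi(x)k(x,y)$ is symmetric. Throughout the paper we assume
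\begin{equation}\label{ass}
M_1\in\ell^2(\mu).
\end{equation}
In \cite{WZ} it is also required that $M_2(x)=\sum_{y\ne x}k(x,y)M_1(y)$ belongs to $\ell^1(\mu)$. This is the same condition, because $\int_XM_2\,d\mu=\int_XM_1^2\,d\mu$ by symmetry of $c$.

All questions of convergence are settled by the bound
\begin{equation}\label{major}
\sum_{x\ne y}c(x,y)\big(1+M_1(x)+M_1(y)\big)=\int_X\big(M_1+2M_1^2\big)\,d\mu<\infty,
\end{equation}
where the sum runs over ordered pairs. Let $\cD$ be the space of functions $g$ with $|g|\le C(1+M_1)$ for some constant $C$. For bounded $f$ and $g\in\cD$, the symmetry of $c$ gives the summation by parts formula
\begin{equation}\label{parts}
\cE(f,g):=\frac12\sum_{x\ne y}c(x,y)\nabla f(x,y)\nabla g(x,y)=-\int_XfLg\,d\mu=-\int_XgLf\,d\mu,
\end{equation}
all double sums being absolutely convergent by \eqref{major}. In particular, $\int_XLf\,d\mu=0$.

For $f:X\to(0,\infty)$ with finite mass $m=\int_Xf\,d\mu$, the entropy and the Fisher information are
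\[
\cH(f)=\int_Xf\log f\,d\mu-m\log m,\qquad \cI(f)=\cE(f,\log f).
\]
Here $\cI(f)$ is the double sum in \eqref{parts}, whose terms are nonnegative, and both functionals may be infinite. By irreducibility, $\cI(f)=0$ only if $f$ is constant. We denote by $\cP_*(X)$ the set of positive functions of mass one, and by $\ell^{\infty,+}(X)$ the set of functions lying between two positive constants.

For bounded $u$ and $g\in\cD$, put
\begin{align*}
\Psi_\Upsilon(u)(x)&=\sum_{y\ne x}k(x,y)\Upsilon\big(\nabla u(x,y)\big),\\
B_{\Upsilon'}(u,g)(x)&=\sum_{y\ne x}k(x,y)\Upsilon'\big(\nabla u(x,y)\big)\nabla g(x,y).
\end{align*}
Both $Lu$ and $\Psi_\Upsilon(u)$ lie in $\cD$, so the following definition from \cite{WZ} makes sense.

\begin{defi}
The condition $CD_\Upsilon(\kappa,\infty)$ holds if, for all bounded $u:X\to\R$,
\[
\Psi_{2,\Upsilon}(u):=\frac12\big(L\Psi_\Upsilon(u)-B_{\Upsilon'}(u,Lu)\big)\ge\kappa\,\Psi_\Upsilon(u)\quad\text{on }X.
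\]
\end{defi}

The first lemma identifies
\[
W(f):=-L\log f-\frac{Lf}{f}\in\cD,\qquad f\in\ell^{\infty,+}(X),
\]
as the gradient of the Fisher information.

\begin{lemma}\label{variation}
Let $t\mapsto f_t(x)$ be continuously differentiable on an interval, for every $x\in X$. Suppose that $\int_X\dot f_t\,d\mu=0$, $C^{-1}\le f_t\le C$ and $|\dot f_t|\le C(1+M_1)$, with $C$ independent of $t$. Then
\[
\frac{d}{dt}\cH(f_t)=\int_X\dot f_t\log f_t\,d\mu,\qquad
\frac{d}{dt}\cI(f_t)=\int_X\dot f_t\,W(f_t)\,d\mu.
\]
\end{lemma}

\begin{proof}
By \eqref{ass} and \eqref{major} we may differentiate term by term. The mass is constant, and the first formula follows. The derivative of $\cI(f_t)$ is $\cE(\log f_t,\dot f_t)+\cE(f_t,\dot f_t/f_t)$, so \eqref{parts} gives the second.
\end{proof}

The second lemma connects $W$ with the curvature condition.

\begin{lemma}\label{identity}
For $f\in\ell^{\infty,+}(X)$ and $u=\log f$ we have
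\[
\int_Xf\,\Psi_\Upsilon(u)\,d\mu=\cI(f),\qquad 2\int_Xf\,\Psi_{2,\Upsilon}(u)\,d\mu=\cE\big(f,W(f)\big).
\]
\end{lemma}

\begin{proof}
Since $\Upsilon'(\nabla u(x,y))=\nabla f(x,y)/f(x)$ and $\Upsilon(r)=\Upsilon'(r)-r$, the definitions read
\begin{equation}\label{unfold}
\Psi_\Upsilon(u)=\frac{Lf}{f}-Lu,\qquad \int_Xf\,B_{\Upsilon'}(u,g)\,d\mu=2\,\cE(f,g),\quad g\in\cD.
\end{equation}
Multiplying the first relation by $f$ and using \eqref{parts} proves the first claim. The same relation shows that $W(f)=-\Psi_\Upsilon(u)-2Lu$. Hence, by \eqref{parts} and \eqref{unfold},
\[
2\int_Xf\,\Psi_{2,\Upsilon}(u)\,d\mu=-\cE\big(f,\Psi_\Upsilon(u)\big)-2\,\cE(f,Lu)=\cE\big(f,W(f)\big).\qedhere
\]
\end{proof}

\begin{remark}
These identities are known. The first relation in \eqref{unfold} appears in \cite[Lemma 3.13]{Mn1} and in \cite{DKZ}. The second claim of Lemma \ref{identity} is obtained in \cite[Section 9.2]{WZ}, in an equivalent form, as a consequence of the second derivative formula. Here the order is reversed.
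\end{remark}

\section{Modified log-Sobolev inequality and entropy decay}\label{sec:mlsi}

We can now prove the theorem of Weber and Zacher.

\begin{theorem}\label{main}
In the setting of Section \ref{sec:setting}, assume $CD_\Upsilon(\kappa,\infty)$ with $\kappa>0$. Then $2\kappa\,\cH(\rho)\le\cI(\rho)$ for every $\rho\in\cP_*(X)$.
\end{theorem}

\begin{proof}
Fix $\alpha\in(0,\kappa)$ and an integer $n\ge2$, and consider
\[
\cF=\cI-2\alpha\cH\qquad\text{on the cube}\qquad K_n=[1/n,n]^X.
\]
With the topology of pointwise convergence, $K_n$ is compact and metrizable, and $\cF$ is continuous by \eqref{major} and dominated convergence. Let $f$ be a minimizer, and put $\varphi=W(f)-2\alpha\log f\in\cD$.

Suppose that $f(x)<f(y)$. Then $f(x)<n$ and $f(y)>1/n$, so that
\[
f_t=f+t\Big(\frac{\mathbf 1_{\{x\}}}{\pi(x)}-\frac{\mathbf 1_{\{y\}}}{\pi(y)}\Big)
\]
lies in $K_n$ for small $t\ge0$. By minimality and Lemma \ref{variation},
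\[
0\le\frac{d}{dt}\Big|_{t=0^+}\cF(f_t)=\varphi(x)-\varphi(y).
\]
Thus $\nabla f\,\nabla\varphi\le0$ for every pair of points, and therefore $\cE(f,\varphi)\le0$. On the other hand, Lemma \ref{identity} and $CD_\Upsilon(\kappa,\infty)$ yield
\[
\cE(f,\varphi)=\cE\big(f,W(f)\big)-2\alpha\,\cI(f)\ge2(\kappa-\alpha)\,\cI(f).
\]
Hence $\cI(f)=0$, so $f$ is constant and $\min_{K_n}\cF=0$. Letting $\alpha\uparrow\kappa$, we obtain $2\kappa\cH\le\cI$ on $K_n$.

Given $\rho\in\cP_*(X)$, let $\rho_n=\min\{\max\{\rho,1/n\},n\}\in K_n$. If $\rho_n(x)\ne\rho_n(y)$, both values lie between $\rho(x)$ and $\rho(y)$. Comparing term by term, we get
\[
2\kappa\,\cH(\rho_n)\le\cI(\rho_n)\le\cI(\rho).
\]
Since $\rho_n\le1+\rho$, the mass of $\rho_n$ tends to one. Since $r\log r$ is bounded below, Fatou's lemma gives $\cH(\rho)\le\liminf_{n\to\infty}\cH(\rho_n)$, which completes the proof.
\end{proof}

We turn to the statements about the heat flow. As in \cite[Section 3]{WZ}, let the chain be non-explosive, with transition semigroup $(P_t)_{t\ge0}$. We use two standard facts for bounded $f$ (see \cite[Section 2.8]{Nor}). First, $\inf f\le P_tf\le\sup f$. Second, $t\mapsto P_tf(x)$ is continuously differentiable and satisfies the backward equation $\frac{d}{dt}P_tf(x)=LP_tf(x)$.

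\begin{corollary}\label{flow}
Let $f\in\cP_*(X)\cap\ell^{\infty,+}(X)$. Then, for $t\ge0$,
\[
\frac{d}{dt}\cH(P_tf)=-\cI(P_tf),\qquad
\frac{d^2}{dt^2}\cH(P_tf)=2\int_XP_tf\,\Psi_{2,\Upsilon}(\log P_tf)\,d\mu.
\]
If $CD_\Upsilon(\kappa,\infty)$ holds with $\kappa>0$, then moreover $\cH(P_tf)\le e^{-2\kappa t}\cH(f)$.
\end{corollary}

\begin{proof}
The curve $f_t=P_tf$ satisfies the hypotheses of Lemma \ref{variation}, with $\dot f_t=Lf_t$. By \eqref{parts},
\[
\frac{d}{dt}\cH(f_t)=-\cI(f_t),\qquad\frac{d}{dt}\cI(f_t)=-\cE\big(f_t,W(f_t)\big).
\]
Together with Lemma \ref{identity}, this proves both formulas. Under the curvature condition, the first formula and Theorem \ref{main} show that $e^{2\kappa t}\cH(f_t)$ is nonincreasing.
\end{proof}

\section{Beckner inequalities for power type entropies}\label{sec:beckner}

Let $p\in(1,2)$ and $\Phi_p(r)=\frac{r^p-r}{p(p-1)}$. For positive $f$ of finite mass $m$, define
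\[
\cH_p(f)=\int_X\Phi_p(f)\,d\mu-\Phi_p(m),\qquad\cI_p(f)=\cE\big(f,\Phi_p'(f)\big).
\]
For $f\in\ell^{\infty,+}(X)$ and $v=\Phi_p'(f)$, the operators of \cite[Definition 6.1]{WZ} are
\[
\Psi^{(p)}_\Upsilon(f)=\Phi_p''(f)Lf-Lv,\qquad
\Psi^{(p)}_{2,\Upsilon}(f)=\frac12\big(L\Psi^{(p)}_\Upsilon(f)-B_{\Upsilon'}(\log f,Lv)\big).
\]
The condition $CD^{(p)}_\Upsilon(\kappa,\infty)$ requires that $\Psi^{(p)}_{2,\Upsilon}(f)\ge\frac{\kappa}{2-p}\Psi^{(p)}_\Upsilon(f)$ on $X$ for all such $f$.

\begin{theorem}\label{beckner}
In the setting of Section \ref{sec:setting}, assume $CD^{(p)}_\Upsilon(\kappa,\infty)$ with $\kappa>0$. Then $2\kappa\,\cH_p(\rho)\le\cI_p(\rho)$ for every $\rho\in\cP_*(X)$.
\end{theorem}

\begin{proof}
Termwise differentiation and \eqref{parts} show that Lemma \ref{variation} holds for $\cH_p$ and $\cI_p$, with $\log f$ replaced by $v=\Phi_p'(f)$ and $W(f)$ replaced by
\[
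W_p(f)=-Lv-\Phi_p''(f)Lf=-\Psi^{(p)}_\Upsilon(f)-2Lv.
\]
Since $f\Phi_p''(f)=(p-1)v+\frac1p$, formulas \eqref{parts} and \eqref{unfold} give
\begin{align*}
\int_Xf\,\Psi^{(p)}_\Upsilon(f)\,d\mu&=-(p-1)\cE(f,v)+\cE(f,v)=(2-p)\,\cI_p(f),\\
2\int_Xf\,\Psi^{(p)}_{2,\Upsilon}(f)\,d\mu&=-\cE\big(f,\Psi^{(p)}_\Upsilon(f)\big)-2\,\cE(f,Lv)=\cE\big(f,W_p(f)\big).
\end{align*}
The curvature condition therefore implies $\cE(f,W_p(f))\ge2\kappa\,\cI_p(f)$.

Now let $0<\alpha<\kappa$, and let $f$ minimize the continuous functional $\cI_p-2\alpha\cH_p$ on $K_n$. The two-point variation from the proof of Theorem \ref{main} gives $\cE(f,W_p(f)-2\alpha v)\le0$, whence $\cI_p(f)=0$. As $\Phi_p'$ is strictly increasing, $f$ is constant. Letting $\alpha\uparrow\kappa$ shows that $2\kappa\cH_p\le\cI_p$ on $K_n$. The truncation step applies unchanged, because $\Phi_p'$ is increasing and $\Phi_p$ is continuous and bounded below.
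\end{proof}

\end{document}
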